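\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\dep}{\operatorname{depth}}

\title[Unimodality inside Ferrers shapes]{Unimodality of partitions inside Ferrers shapes:\\ long rows and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05A17; Secondary: 05A16, 05A20, 60C05.\\\indent
{\em Key words and phrases.} Integer partition; shifted Ferrers diagram; unimodality; Young's lattice; $q$-Catalan number; Brunn--Minkowski inequality.}

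\begin{document}

\begin{abstract}
Let $F_\lambda$ be the rank-generating function of the partitions with distinct parts inside a shifted Ferrers shape $\lambda$, and let $G_\lambda$ be its analog for straight shapes. Stanley and Zanello found infinitely many arithmetic progressions $\lambda$ of length four for which $F_\lambda$ is nonunimodal. We prove that among all arithmetic progressions of length five or more, only finitely many have a nonunimodal $F_\lambda$ or $G_\lambda$. No relation between the length, the largest part and the common difference is assumed.

Two conjectures of Stanley and Zanello, and Stanton's 1990 conjecture on the staircase, are thereby established up to finitely many exceptions. For an arbitrary shape of length $b\ge5$, we show that $F_\lambda$ and $G_\lambda$ are unimodal as soon as the fifth part is large with respect to $b$. This extends theorems of Alpoge and Zbarsky, and it would be false with the fourth part in place of the fifth.
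\end{abstract}

\maketitle

\section{Introduction}

The partitions that fit in a rectangle are enumerated by a $q$-binomial coefficient, and Sylvester proved that this polynomial is \emph{unimodal}: its coefficients weakly increase and then weakly decrease. The same is true of $\prod_{i=1}^n(1+q^i)$, which enumerates the partitions with distinct parts not exceeding $n$ (see \cite{Pr,St}). We are concerned with what happens for other shapes.

For a partition $\lambda=(\lambda_1,\dots,\lambda_b)$ of \emph{length} $b$ and \emph{size} $|\lambda|=\sum\lambda_i$, let $G_\lambda(q)=\sum q^{|\mu|}$, summed over the partitions $\mu$ with $\mu_i\le\lambda_i$ for all $i$. When $\lambda$ has distinct parts we write $\lambda=\langle\lambda_1,\dots,\lambda_b\rangle$, and we let $F_\lambda(q)$ be the same sum restricted to those $\mu$ whose nonzero parts are distinct.

D. Stanton \cite{Sn} showed that $G_\lambda$ is unimodal for $b\le3$, but not always for $b=4$ or $b=6$. He conjectured that it is unimodal for the staircase $(b,b-1,\dots,1)$, that is, that the number of Dyck paths of a given length is a unimodal function of the area. A recent discussion of this conjecture \cite{BV} reports no known proof.

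R. Stanley and F. Zanello \cite{SZ} began the study of $F_\lambda$. They proved unimodality for $b\le3$ and for $\langle n,n-1,n-2,n-3\rangle$, and nonunimodality for $\langle n,n-t,n-2t,n-3t\rangle$ when $t\ge2$ and $n$ is large with respect to $t$. They also found three nonunimodal progressions of length six, such as $\langle19,18,17,16,15,14\rangle$. They conjectured that $F_\lambda$ is unimodal for
\begin{equation}\label{ap}
\lambda=\langle n,n-t,\dots,n-(b-1)t\rangle
\end{equation}
whenever $n\le bt$. The case $t=2$ is their conjecture on central $q$-analogs of the binomial coefficients.

L. Alpoge \cite{Al} proved that $F_\lambda$ is unimodal for \eqref{ap} when $t=1$ and $n$ is large with respect to $b$. S. Zbarsky \cite{Zb} proved that $G_\lambda$ is unimodal for large, nearly rectangular shapes of a fixed length $b\ge5$, and conjectured the same for $F_\lambda$. He also showed that a positive proportion of the shapes of length four are nonunimodal. More generally, he conjectured that $F_\lambda$ and $G_\lambda$ are unimodal whenever $\lambda_1\ge b\ge5$, apart from finitely many exceptions with $b=6$.

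In the next section we fix the length. Our first main result (Theorem \ref{five}) is that \emph{for each $b\ge5$, both $F_\lambda$ and $G_\lambda$ are unimodal once $\lambda_5$ is large enough}, whatever the ratios between the parts. This contains the theorem of Alpoge and the nearly rectangular theorems of Zbarsky, and it proves Zbarsky's conjecture on nearly rectangular shifted shapes.

In Sections 3 and 4 we let the length grow. Our second main result (Theorem \ref{long}) is that \emph{there is an absolute constant $b_0$ such that $F_\lambda$ and $G_\lambda$ are unimodal for every arithmetic progression of length at least $b_0$}. We deduce that \emph{only finitely many arithmetic progressions of length at least five are nonunimodal} (Corollary \ref{finite}). By the examples of \cite{SZ}, five cannot be replaced by four, and some exceptions do occur. It also follows that the conjectures of Stanton and of Stanley and Zanello recalled above have at most finitely many counterexamples. We do not compute our constants, so we do not rule out those finitely many cases. The last section describes what remains open.

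Several ideas are borrowed. Taking differences along the first row goes back to Stanton, and was developed by Zbarsky. The Brunn--Minkowski inequality was applied to Bruhat intervals by Burrull, Gui and Hu \cite{BGH}. Fourier-analytic proofs of log-concavity for partitions appear in \cite{OR,Al}. Conditioning two independent copies on their sum is a classical device in the theory of log-concave measures, and the sign changes in Proposition \ref{top} are an instance of cluster swapping \cite{Sh}.

\section{Partitions of fixed length}

Throughout the paper $\lambda=\langle\lambda_1,\dots,\lambda_b\rangle$ has distinct parts, $n=\lambda_1$, and $\lambda_{b+1}=0$. Let $\cP_\lambda$ be the set of partitions with distinct parts inside $\lambda$, and let $\cP^*_\lambda$ consist of those with exactly $b$ parts. Subtracting $(b,\dots,2,1)$ shows that $\cP_\lambda^*$ is enumerated by $q^{b(b+1)/2}G_{\lambda-(b,\dots,1)}(q)$, and every straight shape arises in this way. We therefore let $\cP$ denote either family, and we let $a_k$ be the number of its members of size $k$.

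\begin{lemma}\label{count}
We have $\ \frac1{b!\,(b+1)^b}\prod_i(\lambda_i+1)\le|\cP|\le\prod_i(\lambda_i+1)$.
\end{lemma}

\begin{proof}
For the lower bound, choose distinct positive integers $x_b,\dots,x_1$ in this order, with $x_i\le\lambda_i$, and sort them. There are at least $\max(1,\lambda_i-b+1)\ge(\lambda_i+1)/(b+1)$ choices for $x_i$.
\end{proof}

Let $1=\alpha_1\ge\dots\ge\alpha_d>0$ with $d\ge3$, put $|\alpha|=\sum\alpha_i$, and consider the polytope
$$\cK=\{x\in\mathbb R^d:\ x_1\ge\dots\ge x_d\ge0,\ \ x_i\le\alpha_i\text{ for all }i\}.$$
The \emph{density} of a face at $s$ is the derivative in $s$ of the lattice-normalized volume of its intersection with $\{\sum x_i\le s\}$. The edges of $\cK$ have $0$--$1$ direction vectors, so $\sum x_i$ is not constant on any edge. Hence faces of dimension at least two have continuous densities.

Let $f$, $f_A$ and $f_B$ be the densities of $\cK$ and of its facets $x_1=x_2$ and $x_1=1$. The function $f_A$ is positive exactly on $(0,2\alpha_2+\alpha_3+\dots+\alpha_d)$, and $f_B$ is positive exactly on $(1,|\alpha|)$. Differentiating along $x_1$ gives $f'=f_A-f_B$. If $d\ge4$, differentiating $f_A$ along $x_3$ and $f_B$ along $x_2$ expresses $f''$ as a signed sum of densities of faces of codimension two, so $f''$ is continuous. We let $w$ be the density of one of these faces, namely $x_1=x_2$, $x_3=x_4$.

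\begin{lemma}\label{strict}
If $d\ge4$ and $f_A(\kappa)=f_B(\kappa)>0$, then $f''(\kappa)<0$.
\end{lemma}

\begin{proof}
Let $\cK_s$ be the section of $\cK$ by the hyperplane $\sum x_i=s$. The Brunn--Minkowski inequality gives $f''(\kappa)\le0$; suppose that equality holds. Then $E=\cK_{\kappa-\epsilon}$ and $E'=\cK_{\kappa+\epsilon}$ have volume $|\cK_\kappa|+o(\epsilon^2)$, and $(E+E')/2\subseteq\cK_\kappa$. By \cite{FMP}, convex bodies in $\mathbb R^m$ whose volumes have ratio in $[1/2,2]$ satisfy
$$|E+E'|^{1/m}\ge\big(|E|^{1/m}+|E'|^{1/m}\big)(1+c_m\mathsf a^2),$$
where $c_m>0$, and $\mathsf a$ is the least relative volume of the symmetric difference between $E'$ and a homothetic copy of $E$ of the same volume. Hence there are vectors $v=v(\epsilon)\to0$ with $\sum v_i=2\epsilon$ and $|(E+v)\triangle E'|=o(\epsilon)$.

Suppose that $\sum x_i=\kappa$ meets the relative interior of a facet $\{\chi(x)=\text{const}\}$ of $\cK$, with $\chi$ linear. Near a point of that intersection, $(E+v)\triangle E'$ contains a slab of thickness proportional to $|\chi(v)|$. So $\chi(v)=o(\epsilon)$. By hypothesis this applies to the facets $x_1=1$ and $x_1=x_2$.

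Now let $2\le i<d$. The facet $x_i=x_{i+1}$ is met unless $\kappa\ge|\alpha|-\alpha_i+\alpha_{i+1}$. In that case $\alpha_i>\alpha_{i+1}$ and
$$|\alpha|>\kappa\ge\alpha_1+\dots+\alpha_{i-1}+2\alpha_{i+1}>(i+1)\alpha_{i+1},$$
so $x_{i+1}=\alpha_{i+1}$ is a facet and is met. By induction every $v_i$ is $o(\epsilon)$, contradicting $\sum v_i=2\epsilon$.
\end{proof}

\begin{theorem}\label{five}
For every $b\ge5$ there is a constant $C_b$ with the following property. If $\lambda$ is any partition of length $b$ with $\lambda_5\ge C_b$, then $G_\lambda$ is unimodal, and so is $F_\lambda$ when the parts of $\lambda$ are distinct.
\end{theorem}

\begin{proof}
Fix $b$, and suppose that $(a_k)$ is nonunimodal along a sequence of shapes with $\lambda_5\to\infty$. We pass to subsequences freely.

Call row $i$ of $\mu\in\cP$ \emph{low} (respectively, \emph{high}) if decreasing (respectively, increasing) $\mu_i$ by $1$ takes us out of $\cP$. In any subfamily defined by conditions not involving $\mu_i$,
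\begin{equation}\label{row}
\#\{|\mu|=k+1\}-\#\{|\mu|=k\}=\#\{|\mu|=k+1,\ i\text{ low}\}-\#\{|\mu|=k,\ i\text{ high}\}.
\end{equation}
The same notions apply to the family of \emph{tails} $(\mu_j,\dots,\mu_b)$. Given the other rows, a row is low for one value and high for one value. By Lemma \ref{count}, for $j\le5$, row $5$ is low or high in a proportion $O(1/\lambda_5)$ of the tails. This gives:
\begin{itemize}
\item[(R)] For a uniformly random tail with $j\le5$, the law of an integer linear form in which $\mu_5$ has coefficient $1$ changes by $o(1)$ in total variation when it is shifted by $1$.
\end{itemize}

Put $\Delta_k=a_k-a_{k-1}$. By \eqref{row} with $i=1$, we have $\Delta_k=A_k-B_k$ for $k\ge1$. Here $A_k$ counts the $\mu$ of size $k$ with $\mu_1=\mu_2+1\ge2$, and $B_k$ counts those of size $k-1$ with $\mu_1=n$. Applying \eqref{row} again,
$$A_{k+1}-A_k=A^\lo-A^\hi,\qquad B_{k+1}-B_k=B^\lo-B^\hi,$$
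where low and high refer to row $3$ in the first formula and to row $2$ in the second. In particular, $B^\hi=0$ if $k\le n+\lambda_2$.

By nonunimodality there are $k<k'$ with $\Delta_k<0\le\Delta_{k+1}$ and $\Delta_{k'}>0$. Thus $B_k>0$, hence $A_{k+1}\ge B_{k+1}>0$, and
\begin{equation}\label{valley}
A_{k+1}-A_k>B_{k+1}-B_k .
\end{equation}
Let $\lambda/n\to\alpha$ and $k/n\to\kappa$, and let $d$ be the number of nonzero $\alpha_i$. Then $1\le\kappa\le2\alpha_2+\alpha_3+\cdots$, so $d\ge2$. Also $\kappa<|\alpha|$, since otherwise row $d$ would never be low in size $k'$, and $\Delta_{k'}\le0$. Let $M$ be the number of tails $\nu=(\mu_{d+1},\dots,\mu_b)$. Each has size $o(n)$.

Suppose first that $d\ge3$. For fixed $\nu$, the first $d$ rows range over the lattice points of a polytope that converges to $\cK$ after division by $n$. In the counts $A_k$ and $B_k$, some free coordinate has coefficient $1$ in the size. Comparing lattice points with volumes therefore gives
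$$A_k=Mn^{d-2}(f_A(\kappa)+o(1)),\qquad B_k=Mn^{d-2}(f_B(\kappa)+o(1)),$$
and likewise for $k+1$. Hence $f_A(\kappa)=f_B(\kappa)$. If this value were $0$, we would have $\kappa=1=2\alpha_2+\alpha_3+\cdots$. Then $B^\hi=0$, and row $d$ is not low in any partition counted by $A_{k+1}$, so that $A_{k+1}\le A_k$. This contradicts \eqref{valley}. Thus $f_A(\kappa)=f_B(\kappa)>0$.

\smallskip
\emph{Case $d\ge4$.} The counts $A^\lo,A^\hi,B^\lo,B^\hi$ correspond to the faces in the formula for $f''$. We estimate them in the same way, with $n^{d-3}$ in place of $n^{d-2}$. Some free coordinate has coefficient $1$, except in $A^\lo$ when $d=4$, where the size is $2\mu_2+2\mu_4+2+|\nu|$. There a tail contributes $2n(w(\kappa)+o(1))$ if $|\nu|$ has the right parity, and $O(1)$ otherwise. By (R), a proportion $\frac12+o(1)$ of the tails have the right parity. So in all cases
$$\Delta_{k+1}-\Delta_k=Mn^{d-3}(f''(\kappa)+o(1)),$$
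which is negative by Lemma \ref{strict}. This contradicts \eqref{valley}. For later use, note that when $d=4$ we have, even without (R),
\begin{equation}\label{osc}
\Delta_{k+1}-\Delta_k\le Mn\,(f''(\kappa)+w(\kappa)+o(1)).
\end{equation}

\smallskip
\emph{Case $d=3$.} With $\zeta=\kappa-1>0$ and $x_+=\max(x,0)$,
$$f_A(\kappa)=\tfrac12\big(\min(\alpha_3,\kappa/3)-(\kappa-2\alpha_2)_+\big),\qquad f_B(\kappa)=\min(\alpha_3,\zeta/2)-(\zeta-\alpha_2)_+ .$$
If $e=\zeta-\alpha_2\ge0$, then $e<\alpha_3$ and $f_A(\kappa)\le(\alpha_3-e)/2\le f_B(\kappa)$. Equality would force $\alpha_2=\alpha_3=1$ and $\kappa\ge3=|\alpha|$. Hence $\zeta<\alpha_2$, and then $f_B(\kappa)=f_A(\kappa)\le\alpha_3/2$ gives $\zeta\le\alpha_3$.

It follows that $B^\hi=0$. The count $B^\lo$ concerns the partitions $(n,y+1,y,\nu)$ with $y\sim\zeta n/2$, so $B^\lo=(\frac12+o(1))M$ by (R). The count $A^\lo$ concerns the partitions $(y+1,y,\mu_4+1,\nu)$ and at most one other, so $A^\lo\le(\frac12+o(1))M$. Finally, $A^\hi$ concerns the partitions $(y+1,y,\min(\lambda_3,y-1),\nu)$. Increasing $y$ by $1$ increases their size by $2$ or $3$, and $0<\kappa<2\alpha_2+\alpha_3$. So (R) gives $A^\hi\ge(\frac13-o(1))M$. These estimates contradict \eqref{valley}.

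\smallskip
\emph{Case $d=2$.} Put $m=\lambda_3$, $j=k-1-n$ and $u=k-1-2\lambda_2$. Let $c_i$ be the number of tails $\nu=(\mu_3,\dots,\mu_b)$ of size $i$. Since $1\le\kappa<1+\alpha_2$,
$$A_k=\sum_{i\ge0}c_{u+2i},\qquad B_k=\#\{\nu:\ \nu=\emptyset\text{ or }|\nu|+\mu_3<j\},$$
and likewise for $k+1$. In particular $B_k\le B_{k+1}\le A_{k+1}\le(\frac12+o(1))M$.

Let $\lambda_i/m\to\beta_i$ for $i\ge3$, and let $j/m\to\zeta$. For a random tail, $\nu/m$ converges in law to the uniform measure on the polytope associated with $\beta$. The bound on $B_k$ therefore implies $\zeta<2+\beta_4+\dots+\beta_b$.

Suppose that $\zeta=0$. Then $A_k<B_k=o(M)$, which by (R) forces $u\ge\lambda_3+\dots+\lambda_b-o(m)$. Choose $i\ge3$ with $\lambda_i-\lambda_{i+1}\ge m/b$. Row $i$ is not low in any partition counted by $A_{k+1}$. So $A_{k+1}\le A_k$, contradicting \eqref{valley}.

Suppose that $\zeta>0$. Every $\nu'=(\mu_4,\dots,\mu_b)$ with
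$$2\mu_4+|\nu'|<j\le2m+|\nu'|\qquad\text{and}\qquad|\nu'|\equiv j\pmod 2$$
contributes $1$ to $B_{k+1}-B_k$. For a suitable $s\in[0,1)$, the rescaled inequalities hold strictly at the point $s(\beta_4,\dots,\beta_b)$. Hence they hold for a positive proportion of the $\nu'$, and raising row $5$ shows that a positive proportion also satisfy the congruence. As there are at least $M/(m+1)$ tails $\nu'$, we get $B_{k+1}-B_k\ge cM/m$ for some $c>0$. On the other hand,
$$A_{k+1}-A_k=-\frac{c_u}2-\frac12\sum_{i\ge0}(c_{u+2i}-2c_{u+2i+1}+c_{u+2i+2})\le\sum_i|c_i-2c_{i+1}+c_{i+2}|.$$
Apply \eqref{row} to row $3$ and then to row $5$. The last sum is at most a constant times the number of tails in which each of these two rows is low or high. By Lemma \ref{count} this is $O(M/(m\lambda_5))=o(M/m)$, again contradicting \eqref{valley}.
\end{proof}

Two families of progressions that we will need have no large fifth part.

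\begin{proposition}\label{short}
Let $\lambda$ be as in \eqref{ap}. Then $(a_k)$ is unimodal for $t$ large enough in each of the following cases:
\begin{enumerate}
\item $b=4$, $n\le4t$ and $\cP=\cP_\lambda$;
\item $b=5$ and $\lambda_5$ is at most a given constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a sequence of counterexamples with $t\to\infty$, and keep the notation of the previous proof. Let $\lambda_4/t\to u\in[0,1]$. We have $d\ge3$, and the proof that $f_A(\kappa)=f_B(\kappa)>0$ did not use (R).

If $u>0$, then $d=4$. Rescale so that $\alpha=(3+u,2+u,1+u,u)$. At the point $4+2u+v$, with $u/2\le v\le u$ and $e=(2u-1-v)_+\le u-v$, computing areas in the plane of $(x_3,x_4)$ gives
$$f_A=\frac u2+\frac{u^2}4-\frac{v^2}8-\frac{e^2}{12},\qquad f_B=\frac u2-\frac{u^2}4+\frac{uv}2+\frac{e^2}{12},\qquad w=\frac u2-\frac v4 .$$
Thus $f'=f_A-f_B$ is positive at $v=u/2$ and negative at $v=u$. Since $f$ is log-concave, its critical point $\kappa$ lies in between. There $f''+w=e/3-v/2<0$, so \eqref{osc} contradicts \eqref{valley}.

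If $u=0$, then $b=4$ and $\alpha=(1,2/3,1/3,0)$. The formulas of Case $d=3$ give $\kappa=4/3$, so $B^\hi=0$. The count $A^\hi$ concerns the partitions $(y+1,y,\lambda_3,\mu_4)$, and $B^\lo$ the partitions $(n,y+1,y,\mu_4)$. In each, every $\mu_4\in[0,\lambda_4]$ of the right parity occurs, so $A^\hi+B^\lo\ge\lambda_4$. The partitions counted by $A^\lo$ have the form $(y+1,y,\mu_4+1,\mu_4)$ with $\mu_4\ge1$ if $k+1$ is even, and $(y+1,y,0,0)$ if $k+1$ is odd. So $A^\lo\le\lambda_4$, contradicting \eqref{valley}.
\end{proof}

\section{A criterion for log-concavity}

When the length grows, the size of a random partition need not be asymptotically Gaussian. For the staircase, for instance, one obtains the area of a Brownian excursion. The criterion of this section does not require knowing the limit law.

Call a law on $\mathbb R$ \emph{$\sigma$-admissible} if it is the law of $\langle v,\xi\rangle$, where $\|v\|\le\sigma$ and $\xi$ is a standard Gaussian vector conditioned on a centrally symmetric convex set with nonempty interior. If $v\neq0$, Pr\'ekopa's theorem \cite{Pk} that marginals of log-concave functions are log-concave shows that its density is $\exp(-u^2/2\|v\|^2)$ times an even log-concave function of $u$. In particular its variance is at most $\sigma^2$. A \emph{mode} of a sequence is an index at which it attains its maximum.

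\begin{lemma}\label{crit}
Let $K$ exceed a suitable absolute constant, and let $\sigma\ge K^{20}$. Let $X$ and $X'$ be independent integer random variables with the same finitely supported law $p$ and characteristic function $\varphi$. Assume that:
\begin{itemize}
\item[(A)] $|\varphi(\theta)|\le(K/\sigma|\theta|)^5$ for $0<|\theta|\le\pi$.
\item[(B)] There are a sigma-field $\cE$, with respect to which $X+X'$ is measurable, and an $\cE$-measurable $\sigma$-admissible law, with characteristic function $\psi$, such that
$$\E\,\big|\E[e^{i\theta(X-X')}\mid\cE]-\psi(\theta)\big|\le K^{-81}\qquad\text{for }|\theta|\le K^{20}/\sigma .$$
\end{itemize}
Then any two modes of $p$ differ by at most $1$. Moreover, $p\ge1/(20\sigma)$ at all integers within $\sigma K^{-3}$ of a mode. In particular, if $k$ is a mode, the events $X\le k$ and $X\ge k$ both have probability at least $K^{-4}$.
\end{lemma}

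\begin{proof}
By (B), $|\varphi(\theta)|^2\ge1-\theta^2\sigma^2/2-K^{-81}\ge0.4$ for $|\theta|\le1/\sigma$. Parseval's identity then gives $\max p\ge\sum p(k)^2\ge1/(10\sigma)$. By (A) and Fourier inversion, $|p(k+1)-p(k)|\le K^2/\sigma^2$. The last two assertions follow.

Suppose that $k_0$ and $k_1$ are modes with $j=k_1-k_0\ge2$, and put $S=k_0+k_1$. For $u\equiv S\pmod2$, let $\Pi(u)$ be the probability that $X+X'=S$ and $X-X'=u$. Then
$$\Pi(u)=\frac1{2\pi^2}\iint\Phi(x,y)\,e^{-iSx}\cos(uy)\,dx\,dy,$$
where $\Phi(x,y)=\varphi(x+y)\varphi(x-y)=\E e^{ix(X+X')+iy(X-X')}$ for $|x|+|y|\le\pi$, and $\Phi=0$ elsewhere. Let $\omega=\sigma K^{-19}$, and define $\widetilde\Pi$ by the same integral with $\Phi$ replaced by
$$\widetilde\Phi(x,y)=\E\big[e^{ix(X+X')}\psi(y)\big]\,e^{-\omega^2(x^2+y^2)/2}.$$
Then $\widetilde\Pi(u)=2\E[N(X+X'-S)g(u)]$, where $N$ is the centered Gaussian density of variance $\omega^2$ and $g$ is the convolution of $N$ with the admissible law. This convolution is $\sqrt2\sigma$-admissible, so $g(u)e^{u^2/4\sigma^2}$ is nonincreasing for $u\ge0$. Therefore
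\begin{equation}\label{gain}
\widetilde\Pi(j-2)-\widetilde\Pi(j)\ge(j-1)\sigma^{-2}\,\widetilde\Pi(j).
\end{equation}

Put $\rho=\sigma(|x|+|y|)$. By (A), $|\Phi|\le(K/\rho)^5$. Together with (B), this gives
$$|\Phi-\widetilde\Phi|\le\begin{cases}2K^{-26}&\text{if }\rho\le K^6,\\ 2(K/\rho)^5+K^{-81}&\text{if }K^6<\rho\le K^{20},\\ (K/\rho)^5+\exp(-K^{-38}\rho^2/4)&\text{if }\rho>K^{20}.\end{cases}$$
Hence $\iint(1+\sigma^2y^2)|\Phi-\widetilde\Phi|\,dx\,dy=O(K^{-1}\sigma^{-2})$. Now $|\cos((j-2)y)-\cos(jy)|\le2(j-1)y^2$, and $\Pi(j)=(\max p)^2\ge1/(100\sigma^2)$. So \eqref{gain} yields
$$\Pi(j-2)-\Pi(j)\ge(j-1)\sigma^{-4}\big(\tfrac1{100}-O(K^{-1})\big)>0 .$$
This says that $p(k_0+1)p(k_1-1)>(\max p)^2$, which is absurd.
\end{proof}

\begin{lemma}\label{hull}
Let $(a_k)$ be a finite positive sequence. Suppose that for every $\tau\in[\tau_1,\tau_2]$ the modes of $(a_ke^{\tau k})$ differ by at most $1$. Let $k_1$ and $k_2$ be modes for $\tau_1$ and $\tau_2$. Then $(a_k)$ is log-concave on $[k_1,k_2]$, and $a_k/a_{k+1}\ge e^{\tau_1}$ for $k_1\le k<k_2$.
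\end{lemma}

\begin{proof}
For $k_1\le k<k_2$, the concave envelope of $\log a$ has slope $-\tau$ on $[k,k+1]$ for some $\tau\in[\tau_1,\tau_2]$. The two ends of this edge of the envelope are modes for $\tau$, so they are $k$ and $k+1$.
\end{proof}

\section{Partitions with parts in arithmetic progression}

In this section $\lambda$ is as in \eqref{ap}. We assume that $t\ge2$ when $\cP=\cP_\lambda^*$, since $t=1$ gives a $q$-binomial coefficient.

The length of the shape at hand, $b$ or $\ell$, is always large. The letters $C,c$ denote positive constants that may depend on the fixed parameters $\epsilon,\eta,C_0$ below, but not on the shape or on $\tau$. A quantity is \emph{negligible} if it is $O(\exp(-\ell^c))$, where $\ell$ is the length. The \emph{$\tau$-tilt} of a family is the probability measure proportional to $e^{\tau|\mu|}$. Under it we write $X=|\mu|$, and $\varphi$ for the characteristic function of $X$.

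We begin with two known consequences of the hard Lefschetz theorem.

\begin{lemma}\label{lef}
\begin{enumerate}
\item The sequence $(a_k)$ is nondecreasing up to the midpoint of its support.
\item We have $a_k\ge a_{k+1}$ for $k\ge b(n+1)/2$. If $\cP=\cP_\lambda$, this also holds for $k\ge n(n+1)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice of all $\ell$-subsets of $[n]=\{1,\dots,n\}$ and the lattice of all subsets of $[n]$, viewed as partitions with distinct parts, are Bruhat orders on parabolic quotients of Weyl groups \cite{St}. Bj\"orner and Ekedahl \cite[Theorem A]{BE} proved that the rank numbers $f_0,\dots,f_N$ of a lower interval in such a quotient satisfy $f_i\le f_j$ for $i<j\le N-i$. This gives (1).

Above the middle rank of either lattice, there is an injection from each rank to the previous one that sends every element to one it covers \cite{St,Pr}. It restricts to any lower interval. This gives (2), where for the first bound we treat each number of parts $\ell\le b$ separately.
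\end{proof}

For $r=n-(\ell-1)t\ge1$, let $\cS(\ell,n)=\cP^*_{\langle n,n-t,\dots,r\rangle}$. The \emph{depth} of a member is the number of cells of the shape that it omits. The generalized ballot formula \cite{Ra} gives $|\cS(\ell,n)|=\frac r{n+t}\binom{n+t}\ell$. Hence
\begin{equation}\label{ballot}
|\cS(\ell,n)|\ge\frac1{\ell+1}\binom n\ell\qquad\text{if }r\ge t,\text{ that is, if }n\ge\ell t .
\end{equation}

\begin{lemma}\label{blocks}
Let $\ell=\ell_1+\dots+\ell_J$ and $n=n_1+\dots+n_J$, where $\ell_j\ge1$, $n_j\ge\ell_jt$ and $p=\ell/n\le2/3$. Cut $[n]$, starting from the top, into intervals of lengths $n_1,\dots,n_J$. Then at least
$$\binom n\ell\exp\Big(-CJ\log\ell-C\sum_j\frac{(\ell_j-pn_j)^2}{pn_j}\Big)$$
members of $\cS(\ell,n)$ have the following property. For each $j$, exactly $\ell_j$ parts lie in the $j$th interval, and the $i$th largest of them lies at distance $in_j/\ell_j+O(n_j\ell_j^{-1/2}\log\ell)$ from its top.

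In particular, if $t\ge2$, $t\le r\le\ell t$ and $L\in[\ell]$, then at least $\binom n\ell\exp(-C(\ell\log\ell+r^2/t^2)/L)$ members of $\cS(\ell,n)$ have depth at most $C(\ell t\sqrt L+rL)\log\ell$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality for sampling without replacement \cite{Ho}, the condition on distances fails for at most a proportion $1/(2\ell_j+2)$ of all $\ell_j$-subsets of $[n_j]$. By \eqref{ballot}, it holds for at least $\binom{n_j}{\ell_j}/(2\ell_j+2)$ members of $\cS(\ell_j,n_j)$. Placing such members in the successive intervals produces a member of $\cS(\ell,n)$, because $n_j\ge\ell_jt$.

To finish the count, we use $\binom n\ell p^\ell(1-p)^{n-\ell}\le1$ and the standard bound
$$\binom{n_j}{\ell_j}p^{\ell_j}(1-p)^{n_j-\ell_j}\ge\frac c{\sqrt{\ell_j}}\exp\Big(-\frac{(\ell_j-pn_j)^2}{n_jp(1-p)}\Big).$$

For the last assertion take $L\le\ell_j\le2L$ and $n_j=\ell_jt$, except that $n_J=\ell_Jt+r-t$. Then $pn_j\ge\ell_j/2$. Also $|\ell_j-pn_j|\le\ell_jr/(\ell t)$ for $j<J$, while $|\ell_J-pn_J|\le r/t$. Each row omits $O(t\sqrt L\log\ell)$ cells, or $O((r+t\sqrt L)\log\ell)$ cells in the last interval.
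\end{proof}

The next two lemmas will give hypothesis (A).

\begin{lemma}\label{smooth}
Fix $\epsilon,C_0>0$, and let $\gamma=n/\ell\ge3/2$. Let $P$ be the $\tau$-tilt of $\cS(\ell,n)$. Let $Q$ be the product measure on subsets of $[n]$, with expected cardinality $\ell$, in which the odds of $x$ are proportional to $e^{\tau'x}$. Suppose that
$$|\tau'|\le C_0/n,\qquad\ell^\epsilon\le L\le\ell^{1-5\epsilon},\qquad|\tau-\tau'|\gamma L^{3/2}\le1,\qquad P\le\exp(\ell^{1-4\epsilon}/L)\,Q .$$
Then, under $P$, $|\varphi(\theta)|$ is negligible for $\ell^{3\epsilon}/(\gamma L\sqrt\ell)\le|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Under $Q$, each site is occupied with probability between $c/\gamma$ and $\min(C/\gamma,1-c)$. Let $h(x)$ be the number of occupied sites that are at least $x$, and let $H(x)$ be the same function for the shape. An $\ell$-subset belongs to $\cS(\ell,n)$ exactly when $h\le H$.

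Cut $[n]$, from the top, into \emph{windows} of $2\lfloor\gamma L\rfloor$ sites, ignoring any remainder. Put $D=\min(\lfloor\gamma L\rfloor,\lfloor\pi/|\theta|\rfloor)$. Pack each window with as many blocks of $2D$ consecutive sites as possible, and within a block pair $x$ with $x+D$. Let $\cE$ record the state of the unpaired sites and the number of occupied sites in each pair. Call a pair \emph{single} if that number is $1$.

Given $\cE$, the windows are independent under $P$. In each window, the single pairs choose their upper site independently with odds $e^{\tau D}$, conditioned on $h\le H$. Put $\bar h=\E_Q[h\mid\cE]$ and $\rho=\ell^\epsilon\sqrt L$. Call a window \emph{good} if it has between $cL$ and $CL$ single pairs and $H-\bar h\ge\rho$ throughout it. This depends only on $\cE$.

Consider a good window, before the conditioning on $h\le H$. The mean of $h$ is within $CL|\tau-\tau'|D=O(\sqrt L)$ of $\bar h$, and $h-\bar h$ changes only at sites of single pairs. By Hoeffding's inequality and a union bound, $h\le H$ fails with negligible probability. Since $|\tau|D\le C$, each single pair multiplies the modulus of the characteristic function by at most $\exp(-c\theta^2D^2)$. So after the conditioning, a good window contributes a factor of modulus at most
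\begin{equation}\label{factor}
1-c\min(1,\theta^2\gamma^2L^3).
\end{equation}
Here the negligible error was absorbed, since the minimum is at least $1/\ell$.

Select every $\lceil\ell^{3\epsilon}\rceil$th window. The number of selected windows is $M\ge c\ell^{1-3\epsilon}/L\ge c\ell^{2\epsilon}$. For a member of $\cS(\ell,n)$, a window is good unless one of the following occurs in it:
\begin{enumerate}
\item[(i)] the number of single pairs is not in $[cL,CL]$;
\item[(ii)] $\max|h-\bar h|>\rho$;
\item[(iii)] $0\le\min(H-h)<2\rho$.
\end{enumerate}
Work under $Q$, and condition on all sites down to the end of the previous selected window. Events (i) and (ii) depend only on the sites of the window itself, and they have probability $o(1)$. For (iii), condition on these sites too. Then $\min(H-h)$ is a constant minus a sum of independent Bernoulli variables of total variance at least $c\ell^{3\epsilon}L$. So (iii) has probability $O(\rho/\sqrt{\ell^{3\epsilon}L})=o(1)$.

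Hence the $Q$-probability that one of (i)--(iii) occurs in half or more of the selected windows is at most $e^{-M}$. Its $P$-probability is at most $e^{-M/2}$. By \eqref{factor},
$$|\varphi(\theta)|\le e^{-M/2}+\exp\big(-cM\min(1,\theta^2\gamma^2L^3)\big).$$
This is negligible, because $M\theta^2\gamma^2L^3\ge c\ell^{3\epsilon}$.
\end{proof}

When applying this lemma we will use the fact that a $Q$-random set has cardinality exactly $\ell$ with probability at least $c/\sqrt\ell$. Indeed, a sum of independent Bernoulli variables with integer mean has a mode at its mean \cite{Da}, and here the variance is at most $\ell$.

\begin{lemma}\label{high}
Let $K\ge1$ and $\sigma\le bn$. Suppose that, for the $\tau$-tilt of $\cP$, $|\varphi(\theta)|$ is negligible for $K/\sigma\le|\theta|\le\pi$, and that
$$\sum_{\mu\in\cP}e^{\tau|\mu|}\ge b^{-3b}\prod_i(\lambda_i+1)\cdot\max_{\mu\in\cP}e^{\tau|\mu|}.$$
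Then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Given the even-numbered rows, the odd-numbered rows range independently over intervals. A sum of $e^{(\tau+i\theta)y}$ over an interval is at most $C/|\theta|$ times its largest term in modulus. Use this bound for $\lfloor b/4\rfloor$ odd rows with $\lambda_i\ge n/2$, and the trivial bound for all other rows. We get $|\varphi(\theta)|\le(b^{14}/n|\theta|)^{\lfloor b/4\rfloor}$, which implies (A) for $|\theta|\ge b^{15}/n$. For smaller $|\theta|$ the bound in (A) is at least $b^{-80}$, so it follows from the hypothesis, or is trivial.
\end{proof}

We can now treat the partitions that lie close to the boundary of the shape.

\begin{proposition}\label{top}
Fix $\eta>0$. If $\ell$ is large enough, $t\ge2$ and $r\ge t$, then the number of members of $\cS(\ell,n)$ of a given depth is nondecreasing up to depth $t\ell^{3/2-\eta}$.
\end{proposition}

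\begin{proof}
Assume that $\eta<1/10$. By Lemma \ref{lef}(2), this number is nondecreasing up to depth $\ell(r-1)/2$. So we may assume that $r\le3t\ell^{1/2-\eta}$, and hence that $n/\ell\sim t$. Put
$$\epsilon=\eta/6000,\qquad R_1=\max\big(1/4,\ r\ell^{-\epsilon}/t\big),\qquad R_0=\ell^{1/2-\eta/3}.$$
For $R_1\le R\le R_0$, we will verify Lemma \ref{crit} for the $\tau$-tilt of $\cS(\ell,n)$, with
$$\tau=1/(tR^3),\qquad\sigma=tR^2\ell^{1/2+6\epsilon},\qquad K=\ell^{20\epsilon}.$$

Write $z_i=n-(i-1)t-\mu_i$. The constraints become
$$0\le z_i\le z_{i+1}+t-1\quad(i<\ell),\qquad0\le z_\ell\le r-1,$$
and the depth is $\sum z_i$. Let $Z=\sum_\mu e^{-\tau\dep\mu}$. We use two lower bounds for $Z$. The first comes from Lemma \ref{blocks} with $L=\lceil R^2\rceil$, since $r\le tR\ell^\epsilon$. The second comes from letting each $z_i$ range over $[0,t-1]$, since $\tau\le64/t$. They are
\begin{equation}\label{Z}
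Z\ge\binom n\ell\exp(-C\ell R^{-2}\log\ell),\qquad Z\ge(t/128)^\ell .
\end{equation}

\smallskip
\emph{Step 1: outside an event of negligible probability, every $z_i$ is at most $U=tR\ell^{2\epsilon}$.} We use the FKG inequality \cite{FKG}, by which increasing functions of $z$ are positively correlated. Conditioning on the increasing event that all $z_i\ge r-t$ produces a translate of the tilt of $\cS(\ell,\ell t)$. For each $j\in[\ell]$, the latter is the law of rows $j+1,\dots,j+\ell$ in the tilt of $\cS(3\ell,3\ell t)$, conditioned on the decreasing event $z_j=z_{j+\ell+1}=0$. Averaging over $j$, we obtain $\E z_i\le r+m/\ell$, where $m$ is the mean depth in the tilt of $\cS(3\ell,3\ell t)$.

Jensen's inequality and the first bound in \eqref{Z}, applied to $\cS(3\ell,3\ell t)$, give $\tau m\le C\ell R^{-2}\log\ell$. Thus $\E z_i\le2tR\ell^\epsilon$. The law of $z_i$ is log-concave, because it is built from geometric sequences by truncations, products and one-sided partial sums. Hence $z_i>x$ has probability at most $C\exp(-cx/(1+\E z_i))$, and the claim follows.

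\smallskip
\emph{Step 2: hypothesis \textup{(B)}.} Let $z'$ be an independent copy of $z$, and put $d_i=z_i-z_i'$. Call a \emph{run} a set of consecutive indices on which $d$ is always positive or always negative. We first show that, outside a negligible event, all runs have length at most $R^2\ell^{7\epsilon}$.

Condition on the sums $s_i=z_i+z_i'$, which we may assume to be at most $2U$. Then $d$ is uniform on the sequences with $d_i\equiv s_i\pmod2$ that satisfy
$$|d_i|\le s_i,\qquad|d_\ell|\le2r-2-s_\ell,\qquad|d_{i+1}-d_i|\le m_i:=2(t-1)+s_{i+1}-s_i .$$
Let $\xi_i$ be independent and uniform on $\{-m_i,-m_i+2,\dots,m_i\}$. Given $d_1,\dots,d_i$, with $d_i=x>0$, the law of $d_{i+1}$ is that of $x+\xi_i$, reweighted by the number of completions. This weight is even and unimodal on its parity class, since that property is preserved by products and convolutions.

So the law of $d_{i+1}$ is a mixture of laws of $x+\xi_i$ conditioned on intervals $[-\rho,\rho]$. If $x-m_i\ge-\rho$, such a conditioning only removes large values. Otherwise it yields the uniform law on the parity class in $[-\rho,\rho]$, where $\rho<x+m_i$. In both cases, the probability of being at least $v$ does not increase for any $v>0$. Consequently, for as long as $d$ stays positive, it can be coupled to lie below the walk with increments $\xi_i$.

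Consider $\Lambda=\lceil R^2\ell^{5\epsilon}\rceil$ consecutive steps. The $m_i$ are at most $4U$, and their sum is at least $2(t-1)\Lambda-2U\ge t\Lambda/2$. So $\sum\xi_i$ has variance at least $t^2\Lambda/12\ge U^2\ell^\epsilon/12$. By the Berry--Esseen theorem, $\sum\xi_i\le-2U$ with probability at least $1/3$. Since $d_i\le2U$, the sequence $d$ stays positive through these steps with conditional probability at most $2/3$. Repeating this $\lfloor\ell^\epsilon\rfloor$ times, and using symmetry and a union bound, proves the claim on runs.

Now let $\cE$ be generated instead by $u_i=\min(z_i,z_i')$ and $v_i=\max(z_i,z_i')$. Among the rows with $v_i>u_i$, link $i$ to $i+1$ when $v_i>u_{i+1}+t-1$. Given $\cE$, the only constraint on the signs of the $d_i$ is that linked rows have the same sign. Hence $X-X'=\sum_I\pm w_I$ with independent uniform signs, where $I$ ranges over the classes of linked rows and $w_I=\sum_{i\in I}(v_i-u_i)$.

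Each class lies in a run. So outside a negligible event in $\cE$, we have $w_I\le W:=tR^3\ell^{9\epsilon}$ and $\sum w_I^2\le\ell UW\le\sigma^2$. There we take $\psi(\theta)=\exp(-\theta^2\sum w_I^2/2)$, and elsewhere $\psi=1$. For $|\theta|\le K^{20}/\sigma$,
$$\Big|\prod_I\cos(\theta w_I)-\psi(\theta)\Big|\le\theta^4\sum_Iw_I^4\le K^{80}(W/\sigma)^2\le K^{80}\ell^{6\epsilon-2\eta/3}=o(K^{-81}).$$
This proves (B).

\smallskip
\emph{Step 3: hypothesis \textup{(A)}.} By Lemma \ref{high} and the second bound in \eqref{Z}, it suffices to show that $|\varphi(\theta)|$ is negligible for $K/\sigma\le|\theta|\le\pi$. If $R\ge\ell^{3\epsilon}$, this follows from Lemma \ref{smooth} with $\tau'=0$ and $L=R^2\ell^{-5\epsilon}$. The required comparison of $P$ with $Q$ is given by the first bound in \eqref{Z}.

If $R<\ell^{3\epsilon}$, then $U\le t\ell^{5\epsilon}$. Condition on the even-numbered $z_i$, which we may assume to be at most $U$. The remaining $z_i$ are then independent. For odd $i$ with $1<i<\ell$, the variable $z_i$ ranges over an interval with $\min(z_{i+1}+t,g_i+1)\le2U$ points, where $g_i=2(t-1)+z_{i+1}-z_{i-1}\le3U$.

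The sum of the $g_i$ telescopes, and it shows that those with $g_i\ge t-1$ add up to at least $t\ell/5$. So at least $c\ell^{1-5\epsilon}$ of the intervals have $t$ or more points. In such an interval, each of the first $t$ points has probability at least $c\ell^{-5\epsilon}/t$. The characteristic function of that $z_i$ therefore has modulus at most $1-c\ell^{-10\epsilon}\min(1,t^2\theta^2)$. Since $|\theta|\ge K/\sigma$ implies $t^2\theta^2\ge\ell^{16\epsilon-1}$, the product of these moduli is negligible.

\smallskip
\emph{Step 4: the modes.} At $R=R_0$, Lemma \ref{crit} shows that the law is positive within $\sigma K^{-3}$ of a mode. So a mode has depth at least $\sigma K^{-3}-1\ge t\ell^{3/2-\eta}$.

At $R=R_1$, the probability that the depth is at least $\ell r/4$ is at most $\binom n\ell e^{-\tau\ell r/4}/Z$. If $R_1>1/4$, then $\tau\ell r=\ell^{1+\epsilon}R^{-2}$, so this is negligible by the first bound in \eqref{Z}. If $R_1=1/4$, it is at most $(384e^{-16})^\ell$ by the second bound, since $\binom n\ell\le(3t)^\ell$ and $r\ge t$. By Lemma \ref{crit}, a mode has depth less than $\ell r/4\le\ell(r-1)/2$.

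All these values of $\tau$ are positive. Lemma \ref{hull} thus shows that the counts increase with the depth between these two modes, which completes the proof.
\end{proof}

The next result covers the middle of the sequence $(a_k)$. We fix $\delta=10^{-5}$ and put $\tau_0=b^{\delta-1/2}/n$.

\begin{proposition}\label{mid}
Fix $C_0\ge1$. If $b$ is large enough and $-C_0/n\le\tau\le\tau_0$, then the $\tau$-tilt of $\cP$ satisfies the hypotheses of Lemma \ref{crit} with $\sigma=n\sqrt{2b}$ and $K=b^{11\delta}$.
\end{proposition}

\begin{proof}
\emph{Hypothesis \textup{(A)}.} Let $e_\ell(n')$ be the sum of $e^{\tau|\mu|}$ over all $\ell$-subsets of $[n']$. We claim that if $\ell\le b$ and $\max(t,3/2)\,\ell\le n'\le n$, then
\begin{equation}\label{share}
\sum_{\mu\in\cS(\ell,n')}e^{\tau|\mu|}\ge\exp(-Cb^{2\delta})\,e_\ell(n').
\end{equation}
For $\tau\le0$, this follows from \eqref{ballot} and the FKG inequality, as $\cS(\ell,n')$ is a lower set. For $\tau>0$, Lemma \ref{blocks} with $J=1$ provides $b^{-C}\binom{n'}\ell$ members of size at least $\ell(n'+1)/2-Cn\sqrt b\log b$. Hoeffding's bound $e_\ell(n')\le\binom{n'}\ell\exp(\tau\ell(n'+1)/2+\tau^2n^2b/8)$ then gives the claim.

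The ratio $e_{\ell+1}(n)/e_\ell(n)$ lies between $e^{-C_0}(n-\ell)/(\ell+1)$ and $(1+o(1))(n-\ell)/(\ell+1)$. For a small $c>0$, compare with $\ell=\lfloor2cb\rfloor$ using \eqref{share}; when $b>2n/3$, compare also with $\ell=\lfloor3n/5\rfloor$. We find that the number of parts lies in $[cb,2n/3]$ outside a negligible event.

Condition on the number of parts. If it equals $b$ and $\lambda_b<t$, condition also on the last part. What remains is a translate of the tilt of some $\cS(\ell,n')$, with $\ell\ge cb$ and $n'\ge n/2$, to which \eqref{share} applies. Use Lemma \ref{smooth} with $\epsilon=\delta$, $\tau'=\tau$ and $L=\ell^{1-7\delta}$. It shows that $|\varphi(\theta)|$ is negligible for $Cb^{10\delta}/\sigma\le|\theta|\le\pi$. The weights $e^{\tau|\mu|}$ vary by a factor of at most $e^{C_0b}$, so (A) follows from Lemmas \ref{count} and \ref{high}.

\smallskip
\emph{Hypothesis \textup{(B)}.} Let $\mu$ and $\mu'$ be independent, and let $\cE$ be generated by the multiset union of their parts. Let $x_1>\dots>x_M$ be the parts that occur exactly once, so that $M\le2b$, and put $x_{M+1}=0$. Let $d_j$ be the number of $x_1,\dots,x_j$ that belong to $\mu$, minus the number that belong to $\mu'$. Given $\cE$, the sequence $d$ is a simple random walk conditioned on $|d_j|\le r_j$ for all $j$, for certain $r_j\ge0$ determined by $\cE$. Moreover,
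$$X-X'=T(d):=\sum_j(x_j-x_{j+1})\,d_j ,$$
where the coefficients are positive and add up to at most $n$.

Put $B=\lceil b^{0.45}\rceil$, and let $d'$ be the walk conditioned on $|d'_j|\le r_j+2B$. A conditioned walk is stochastically increasing in its starting point and in its two barriers \cite{Hl}. So $d'$ lies stochastically between $d-2B$ and $d+2B$. Hence $T(d)$ and $T(d')$ can be coupled to differ by at most $2Bn$.

Let $g$ be the walk with standard Gaussian steps, and let $V(s)$ be the probability that $|g_j|\le r_j+s$ for all $j\le M$. The function $V$ is nondecreasing and log-concave \cite{Pk}. The small ball estimate for Brownian motion gives $V(B)\ge\exp(-Cb/B^2)\ge\exp(-Cb^{0.1})$. Therefore $(\log V)'\le Cb^{-0.35}$ on $[3B/2,\infty)$. With $y=b^{0.15}$, it follows that
$$V(2B+y)-V(2B-y)=O(b^{-0.2})\,V(2B).$$

By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, the unconditioned simple walk and $g$ can be coupled to stay within $y$ of each other for $M$ steps, except with probability $O(e^{-cy})$. This is much smaller than $b^{-0.2}V(2B)$. So the events that the two walks respect the bounds $r_j+2B$ have a symmetric difference of probability $O(b^{-0.2})V(2B)$.

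Let $\psi$ be the characteristic function of $T(g)$, conditioned on $|g_j|\le r_j+2B$ for all $j$. This law is $\sigma$-admissible, because $T(g)=\sum x_j(g_j-g_{j-1})$ and $\sum x_j^2\le2bn^2$. For $|\theta|\le K^{20}/\sigma$, we have shown that
$$\big|\E[e^{i\theta(X-X')}\mid\cE]-\psi(\theta)\big|\le C\big(b^{-0.2}+|\theta|nB\big)\le CK^{20}b^{-0.05}\le K^{-81}.\qedhere$$
\end{proof}

\begin{theorem}\label{long}
There is an absolute constant $b_0$ with the following property. If $\lambda$ has at least $b_0$ parts and they form an arithmetic progression, then $G_\lambda$ is unimodal, and so is $F_\lambda$ when the parts are distinct.
\end{theorem}

\begin{proof}
Let $k_1$ and $k_2$ be modes of the tilts of $\cP$ by $-C_0/n$ and $\tau_0$, where the absolute constant $C_0$ is chosen below. By Proposition \ref{mid} and Lemmas \ref{crit} and \ref{hull}, the sequence $(a_k)$ is log-concave on $[k_1,k_2]$. It remains to show that it is nondecreasing up to $k_1$ and nonincreasing from $k_2$ on.

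Let $k_0$ be the least size in $\cP$, and put $k_-=(k_0+|\lambda|)/2$. Then $k_-\ge k_0+bn/10$. There is a map $\cP\to\cP$ with fibers of cardinality at most $2^{64b}$, all of whose values have size at most $k_0+bn/40$. Indeed, if $n\le64b$, take the constant map to the smallest element. Otherwise, from a partition with $\ell$ parts subtract $(\ell,\dots,1)$, divide by $128$ rounding down, and add $(\ell,\dots,1)$ back.

Hence, for $\tau=-C_0/n$, the event $X\ge k_-$ has probability at most $2^{64b}e^{-3C_0b/40}$. This is negligible for $C_0=1000$. By Lemma \ref{crit} we get $k_1<k_-$, and Lemma \ref{lef}(1) applies.

For $k_2$ we put $\eta=\delta/5$ and distinguish two cases.

\smallskip
\emph{Case 1: $t=1$ or $\lambda_b>tb^{1/2+\eta}$.} Put $\ell=\min(b,\lfloor n/2\rfloor)$, which equals $b$ if $t\ge2$, and put $\gamma=n/\ell$. By Lemma \ref{lef}(2), $(a_k)$ is nonincreasing from $k_+=\min(b,n/2)(n+1)/2$ on.

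Let $y=\gamma b^{1/2+\eta/2}$, and note that $y=o(n-\ell t)$. We may therefore apply Lemma \ref{blocks} with $J=2$, $\ell_1=\lfloor\ell/2\rfloor$ and $n_1=\lceil\gamma\ell_1-y\rceil$. It gives at least $\binom n\ell\exp(-Cb^\eta)$ members of $\cP$, each of size at least
$$\ell(n+1)/2+\ell(y-1)/2-Cn\sqrt b\log b\ \ge\ k_++n\sqrt b .$$
Also $|\cP|\le(b+1)\binom n\ell$. So for $\tau=\tau_0$, the event $X\le k_+$ has probability at most $\exp(Cb^\eta-b^\delta)$. By Lemma \ref{crit}, $k_2>k_+$.

\smallskip
\emph{Case 2: $t\ge2$ and $\lambda_b\le tb^{1/2+\eta}$.} Put $r_0=\min(\lambda_b,t)$ and $\Theta=tb^{3/2-\eta/2}$. Choose the last part arbitrarily in $[r_0]$. For the other parts, take a member of $\cS(b-1,n-r_0)$ translated by $r_0$, as provided by the last assertion of Lemma \ref{blocks} with $L=\lceil b^{1-2\eta}\rceil$. We obtain at least $r_0\binom{n-r_0}{b-1}\exp(-Cb^{4\eta})$ members of $\cP$ of depth at most $Ctb^{3/2-\eta}\log b\le\Theta/2$. On the other hand,
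$$|\cP|\le(b+\lambda_b)\binom n{b-1}\le Cb\,r_0\binom{n-r_0}{b-1}.$$
Since $n\le2bt$, we have $\tau_0\Theta\ge b^{9\eta/2}/2$. So for $\tau=\tau_0$ the depth is at least $\Theta$ with negligible probability. By Lemma \ref{crit}, $k_2>|\lambda|-\Theta$.

Finally, put $\ell=\lfloor b/2\rfloor$. Every member of $\cP$ of depth at most $\Theta$ has $\mu_{\ell+1}\ge1$, since $\lambda_{\ell+1}+\dots+\lambda_b\ge tb^2/10$. Once $\mu_{\ell+1},\dots,\mu_b$ are fixed, the first $\ell$ rows range over a translate of $\cS(\ell,n-\mu_{\ell+1})$, for which $r\ge t$. Apply Proposition \ref{top} with $\eta/3$ in place of $\eta$, and sum over the choices of the lower rows. We conclude that $(a_k)$ is nonincreasing from $|\lambda|-\Theta$ on.
\end{proof}

\begin{corollary}\label{finite}
Among all partitions $\lambda$ with at least five parts in arithmetic progression, only finitely many have a nonunimodal $F_\lambda$ or $G_\lambda$. Moreover:
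\begin{enumerate}
\item $F_\lambda$ is unimodal for all but finitely many shapes \eqref{ap} with $n\le bt$, of any length.
\item The central $q$-analogs $F_{\langle2m,2m-2,\dots,2\rangle}$ and $F_{\langle2m-1,2m-3,\dots,1\rangle}$ of \cite{SZ}, and the staircase polynomial $G_{(m,m-1,\dots,1)}$, are unimodal for all large $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{long}, it is enough to consider one length $b<b_0$ at a time. If $b\ge6$, then $\lambda_5\ge n/b$, so Theorem \ref{five} leaves finitely many shapes. For $b=5$ we use Proposition \ref{short}(2) as well. For (1), the case $b=4$ is Proposition \ref{short}(1), and the case $b\le3$ is in \cite{SZ}. Part (2) is a special case of Theorem \ref{long}.
\end{proof}

\section{Other shapes}

Our results stop short of Zbarsky's general conjecture in three ways.

First, we have not computed $b_0$ or $C_b$, so we cannot list the exceptions in Corollary \ref{finite}.

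Second, for a fixed length $b\ge5$, Theorem \ref{five} leaves aside the shapes with a small fifth part. These number only $O_b(N^4)$ among the shapes with $\lambda_1\le N$, of which there are on the order of $N^b$. For them the parity term $w$ in \eqref{osc} need not average out, and one has to compare it with $f''$, as we did in Proposition \ref{short}.

Third, our argument for long shapes uses the straightness of the boundary, both in Proposition \ref{top} and in locating the mode $k_2$. We have not been able to remove the dependence on $b$ from Theorem \ref{five}. We close with the statement that would do so, which is a weak form of Zbarsky's conjecture.

\begin{conjecture}
There is an absolute constant $C$ such that $G_\lambda$ is unimodal whenever $\lambda_5\ge C$, and so is $F_\lambda$ when the parts of $\lambda$ are distinct.
\end{conjecture}

\end{document}
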